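\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\hi}{\overline{v}}
\newcommand{\lo}{\underline{v}}

\title{\bf Fair Division of Goods and Chores with Category Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the allocation of indivisible items that are grouped into categories, with a cap on how many items an agent may take from each category.
When all items are goods, Biswas and Barman showed that some feasible allocation is envy-free up to one item (EF1), but their argument does not carry over to chores.
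We prove that for any number of agents with additive valuations of arbitrary sign, there is an allocation that splits every category as evenly as possible and in which any envy disappears once at most one item is deleted from each of the two bundles (EF[1,1]).
In particular, chores always admit a feasible EF1 allocation.
Finding such an allocation is fixed-parameter tractable in the number of agents, and takes polynomial time for two classes of valuations.
We also derive guarantees for transversal matroid constraints and for items with market values.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A hospital department is drawing up next year's roster.
There are night shifts, weekend shifts, and teaching duties to hand out, and the doctors disagree about which of them are the most tiresome.
Staff rules limit how many duties of each kind one doctor may be given.
Can the department follow these rules and still treat its doctors fairly?

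A standard way to make this question precise is \emph{envy-freeness up to one item (EF1)}: whenever an agent prefers the bundle of another agent to her own, deleting a single item should remove the envy \citep{LiptonMaMo04,Budish11}.
Without constraints, agents with additive valuations always have an EF1 allocation, whether the items are goods, chores, or a mixture of the two \citep{AzizCaIg22}.
The staff rules are an example of \emph{category constraints}, also known as cardinality constraints or partition matroid constraints.
\citet{BiswasBa18} proved that EF1 can be attained under such constraints when all items are goods, and their theorem has since been used as a building block in several other settings.

Chores have proved more difficult.
The algorithm of Biswas and Barman alternates between handing out items and trading bundles along envy cycles.
With chores, a trade can destroy EF1, because an agent may give up the large chore whose deletion excused her envy.
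\citet{ShoshanHaSe23} explained why the usual remedies fail under category constraints, and solved the problem for two agents by a different method.
They also noticed that EF1 is unattainable when a category contains both goods and chores, and introduced the relaxation \emph{EF[1,1]}, which allows one deletion from each of the two bundles.
For a general number of agents, it has to our knowledge remained open whether a feasible EF[1,1] allocation exists, even if all items are chores.
Does the guarantee for goods survive when values can be negative?

\subsection{Our Results}

We answer this question in the affirmative.
Our allocations are \emph{category-balanced}, meaning that every category is split as evenly as possible.
They therefore respect all capacities that can be respected at all.
The model is defined in Section~\ref{sec:prelim}.

In Section~\ref{sec:existence}, we prove that a category-balanced EF[1,1] allocation exists for any number $n$ of agents with additive valuations.
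Values may have either sign, and agents may disagree on the sign of an item.
It follows that chores always admit a feasible EF1 allocation.
The main step is an extension lemma: given an EF[1,1] allocation and $n$ new items, one can add one item to each bundle and then permute the bundles so that EF[1,1] holds again.
We obtain the placement of the items and the permutation together from a fixed-point argument.
The resulting algorithm runs in time $O(n!\,n^3m)$ for $m$ items.

In Section~\ref{sec:computation}, we give an algorithm that is polynomial in both $n$ and $m$.
It applies if, in each category, the agents rank the items in the same way or each agent uses at most two values.
(If the size of a category is not a multiple of $n$, the condition must hold after an item of value zero is added.)
We do not know a polynomial-time algorithm for the general case.

In Section~\ref{sec:applications}, we extend two known consequences of the theorem of Biswas and Barman to chores and to mixtures.
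Appendix~\ref{app:cancelable} shows that our existence theorem also holds for cancelable valuations.
Table~\ref{table:summary} compares our guarantees with the closest earlier ones.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|}
\hline
\textbf{Items} & \textbf{Agents} & \textbf{Categories} & \textbf{Fairness} & \textbf{Reference}\\ \hline\hline
goods & any & any & EF1 & \citet{BiswasBa18}\\ \hline
goods and chores & two & any & EF[1,1] & \citet{ShoshanHaSe23}\\ \hline
goods and chores & any & one & EF[1,1] & \citet{IgarashiKaSu24}\\ \hline\hline
goods and chores & any & any & EF[1,1] & Theorem~\ref{thm:main}\\ \hline
chores & any & any & EF1 & Corollary~\ref{cor:chores}\\ \hline
\end{tabular}
\caption{Existence of fair allocations under category constraints with additive valuations. The results in the second and third rows come with further properties, such as Pareto optimality or stability, that we do not consider.}
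\label{table:summary}
\end{table}

\subsection{Related Work}
\label{sec:related}

Constraints in fair division are surveyed by \citet{Suksompong21}.
For goods, \citet{DrorFeSe23} studied capacities that differ between agents, and \citet{CooksonSh26} obtained EF1 under transversal matroids and, for three agents, under laminar matroids.
For chores, \citet{HummelHe22} gave approximate maximin share guarantees under category constraints.
Without constraints, \citet{BhaskarSrVa21} showed that trading chores is safe along \emph{top-trading} cycles, in which every agent receives her favorite bundle.

The closest works to ours allow both signs.
The two-agent algorithm of \citet{ShoshanHaSe23} runs in polynomial time and also achieves Pareto optimality.
\citet{IgarashiMe25} proved that for $n$ agents there is a Pareto optimal allocation in which any one agent can be made envy-free by reallocating at most $n(n-1)$ items.
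We drop Pareto optimality and obtain a guarantee that does not deteriorate with $n$.
\citet{IgarashiKaSu24} found balanced EF[1,1] allocations for any $n$, which is the case of a single category.
\citet{Dupre26} established approximate envy-freeness for general valuations under laminar constraints, but only for three agents.

Our proofs borrow several ideas.
Matchings that maximize weighted welfare were used by \citet{ShoshanHaSe23}, and the KKM lemma was applied to the simplex of weights by \citet{IgarashiMe25} and \citet{Mahara26}, among others.
In those papers the weights determine the entire allocation.
Here they govern only $n$ items at a time, and an item chosen on behalf of one agent may end up with another.
Our passage from cycles to a permutation follows the KKMS theorem of \citet{Shapley73} and the balancedness argument for housing markets of \citet{ShapleySc74}.

\section{Preliminaries}
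\label{sec:prelim}

There is a set $N=\{1,\dots,n\}$ of agents and a set $M$ of $m$ items.
Agent $i$ has a value $v_i(x)\in\mathbb{R}$ for each item $x$, and her value for a set $S$ is $v_i(S)=\sum_{x\in S}v_i(x)$.
The item is a \emph{good} for her if $v_i(x)\ge0$, and a \emph{chore} if $v_i(x)\le0$.
We abbreviate $S\cup\{x\}$ to $S+x$.

An \emph{allocation} $A=(A_1,\dots,A_n)$ is a partition of $M$ into $n$ possibly empty bundles, where agent $i$ receives $A_i$.
A \emph{partial allocation} is an allocation of a subset of $M$.
The items are divided into nonempty \emph{categories} $C_1,\dots,C_r$ with integer \emph{capacities} $s_1,\dots,s_r$, and $A$ is \emph{feasible} if $|A_i\cap C_h|\le s_h$ for all $i$ and $h$.
We assume that $s_h\ge|C_h|/n$, since otherwise no allocation is feasible.

\begin{definition}
An allocation $A$ is \emph{category-balanced} if $\lfloor|C_h|/n\rfloor\le|A_i\cap C_h|\le\lceil|C_h|/n\rceil$ for every agent $i$ and category $C_h$.
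\end{definition}

Every category-balanced allocation is feasible, so the capacities play no further role.

\begin{definition}
A (partial) allocation $A$ is \emph{EF[1,1]} if for all $i,j\in N$ there are sets $Y\subseteq A_i$ and $Z\subseteq A_j$, each with at most one element, such that $v_i(A_i\setminus Y)\ge v_i(A_j\setminus Z)$.
It is \emph{EF1} if the sets can always be chosen so that at least one of them is empty.
\end{definition}

This is the version of EF[1,1] used by \citet{IgarashiKaSu24} and \citet{IgarashiMe25}.
\citet{ShoshanHaSe23} call it EF[1,1,U], and reserve the name EF[1,1] for a stronger variant in which the two deleted items come from the same category.
If all items are chores for agent $i$, deleting from $A_j$ never helps her; if all are goods for her, deleting from $A_i$ never does.
Hence both versions coincide with EF1 when every agent is of one of these two kinds.

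It is convenient to record the largest and the smallest value that a set can have after at most one deletion:
\[
\hi_i(S)\coloneqq\max_{Y\subseteq S,\ |Y|\le1}v_i(S\setminus Y),
\qquad
\lo_i(S)\coloneqq\min_{Y\subseteq S,\ |Y|\le1}v_i(S\setminus Y).
\]
Then $A$ is EF[1,1] exactly when $\hi_i(A_i)\ge\lo_i(A_j)$ for all $i,j\in N$.
For $x\notin S$, distinguishing whether or not $x$ is deleted gives
\begin{align}
\hi_i(S+x)&=\max\{v_i(S),\ \hi_i(S)+v_i(x)\},\label{eq:hi}\\
\lo_i(S+x)&=\min\{v_i(S),\ \lo_i(S)+v_i(x)\}.\label{eq:lo}
\end{align}

A \emph{dummy} is an item of value zero to everyone.
We \emph{pad} each category with fewer than $n$ dummies so that its size is a multiple of $n$.
We then cut it into \emph{blocks} of $n$ items, placing all of its dummies in the same block.
This produces at most $m$ blocks in total.

\begin{proposition}
\label{prop:blocks}
If an EF[1,1] allocation of the padded instance gives every agent exactly one item from each block, then discarding the dummies yields a category-balanced EF[1,1] allocation.
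\end{proposition}

\begin{proof}
By \eqref{eq:hi} and \eqref{eq:lo}, a dummy affects neither $\hi_i$ nor $\lo_i$.
Every agent receives $\lceil|C_h|/n\rceil$ items of the padded category $C_h$.
At most one of them is a dummy, and none is if $n$ divides $|C_h|$.
\end{proof}

Finally, we need two classical results.
The Birkhoff--von Neumann theorem states that a nonnegative square matrix whose rows and columns all sum to $1$, called \emph{doubly stochastic}, is a convex combination of permutation matrices.
The KKM lemma concerns the simplex $\Delta\coloneqq\{w\in\mathbb{R}^n_{\ge0}:\sum_iw_i=1\}$.

\begin{lemma}[\citealp{KnasterKuMa29}]
\label{lem:KKM}
Let $F_1,\dots,F_n$ be closed subsets of $\Delta$.
If every $w\in\Delta$ lies in $F_i$ for some $i$ with $w_i>0$, then $F_1\cap\dots\cap F_n\ne\emptyset$.
\end{lemma}

\section{Existence}
\label{sec:existence}

For goods, one can allocate the blocks one after another as follows \citep{BiswasBa18}.
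First trade bundles until no envy cycle remains.
Then let the agents pick from the next block, each ahead of all those whom she envies.
The following example shows that for chores, the envy cycles cannot always be removed, and that the right trades depend on the items still to come.

\begin{example}
\label{ex:chores}
Let $n=3$, and consider the categories $\{a,b\}$ and $\{a',b'\}$ with the following values.
\[
\begin{array}{c|rrrr}
 & a & a' & b & b'\\ \hline
v_1 & -3 & 0 & -1 & -1\\
v_2 & -1 & -1 & -3 & 0\\
v_3 & -1 & -1 & -1 & -1
\end{array}
\]
The allocation $B=(\{a,a'\},\{b,b'\},\emptyset)$ is EF1, and agents $1$ and $2$ envy each other.
In the presence of an empty bundle, EF1 allows only agent $1$ to hold $\{a,a'\}$ and only agent $2$ to hold $\{b,b'\}$.
Thus every trade violates EF1.
This remains so if the next block consists of three items of value zero.

Suppose instead that the next block is $\{x,y,z\}$, with values $0,-3,-3$ to every agent.
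Now a trade is unavoidable.
Without one, if agent $1$ receives $x$, then agent $2$ has value at most $-3$ after a deletion but values the bundle of agent $1$ at $-2$.
The case where agent $2$ receives $x$ is symmetric, and if agent $3$ receives $x$, then EF1 fails for both other agents.
With a trade, we can reach the EF1 allocation $(\{b,b',y\},\{a,a',x\},\{z\})$.
\end{example}

Nevertheless, a fair allocation always exists.

\begin{theorem}
\label{thm:main}
Every instance admits a category-balanced EF[1,1] allocation.
Such an allocation can be computed in time $O(n!\,n^3m)$.\footnote{We count an arithmetic operation on values as one step.}
\end{theorem}

As noted in Section~\ref{sec:prelim}, EF[1,1] becomes EF1 when no agent has values of both signs.

\begin{corollary}
\label{cor:chores}
Every instance with only chores admits a category-balanced EF1 allocation.
More generally, this holds whenever each agent regards either all items as chores or all items as goods.
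\end{corollary}

Our approach is to choose the trades and the placement of the new items at the same time.
Given a block $X$, a \emph{matching} is a bijection $\mu\colon N\to X$.
We think of $\mu(k)$ as the item added to the $k$th bundle, whoever ends up holding that bundle.

\begin{lemma}[Extension lemma]
\label{lem:extension}
Let $B$ be an EF[1,1] partial allocation, and let $X$ be a set of $n$ unallocated items.
There are a matching $\mu\colon N\to X$ and a permutation $\pi$ of $N$ such that the bundles $A_i\coloneqq B_{\pi(i)}+\mu(\pi(i))$ form an EF[1,1] partial allocation.
\end{lemma}

Algorithm~\ref{alg:general} applies this lemma to one block after another, finding $\mu$ by exhaustive search.

\begin{algorithm}[t]
\caption{For computing a category-balanced EF[1,1] allocation}
\label{alg:general}
Pad the categories, cut them into blocks, and set $B\gets(\emptyset,\dots,\emptyset)$\;
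\ForEach{block $X$}{
  \ForEach{matching $\mu\colon N\to X$}{
    Let $G$ be the set of pairs $(i,j)$ with $\hi_i(B_j+\mu(j))\ge\max_{k\in N}\lo_i(B_k+\mu(k))$\;
    \If{some permutation $\pi$ satisfies $(i,\pi(i))\in G$ for all $i$}{
      Set $B_i\gets B_{\pi(i)}+\mu(\pi(i))$ for all $i$ simultaneously, and go to the next block\;
    }
  }
}
\Return $B$ without the dummies\;
\end{algorithm}

To prove Lemma~\ref{lem:extension}, fix $B$ and $X$.
For $w\in\Delta$, call a matching $\mu$ \emph{$w$-optimal} if it maximizes $\sum_{k\in N}w_kv_k(\mu(k))$, and let
\[
E(w)\coloneqq\{(k,\mu(k)): k\in N\text{ and $\mu$ is $w$-optimal}\}.
\]
The \emph{threshold} of agent $i$ at $w$ is
\[
t_i(w)\coloneqq\max_{(k,x)\in E(w)}\lo_i(B_k+x).
\]
We say that $i$ \emph{accepts} $j$ at $w$ if
\[
\hi_i(B_j+y)\ge t_i(w)\qquad\text{for every $y$ with }(j,y)\in E(w).
\]
In that case, agent $i$ is satisfied with the $j$th bundle no matter which $w$-optimal matching is used.
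The next three lemmas show that for a suitable $w$, the agents accept distinct bundles.

\begin{lemma}
\label{lem:matchings}
The following statements hold.
\begin{enumerate}
\item[(a)] For all $i,j\in N$, the set of points at which $i$ accepts $j$ is open in $\Delta$.
\item[(b)] If $w_i>0$, $w_k=0$, and $(i,y),(k,x)\in E(w)$, then $v_i(y)\ge v_i(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) There are finitely many matchings, and the objective value of each is continuous in $w$.
Hence a matching that is not $w$-optimal is not $w'$-optimal for any $w'$ close enough to $w$.
For such $w'$ we have $E(w')\subseteq E(w)$, and therefore $t_i(w')\le t_i(w)$.
If $i$ accepts $j$ at $w$, she thus also does so at $w'$.

(b) Take a $w$-optimal matching containing $(i,y)$ and one containing $(k,x)$, and let $P$ be the average of their permutation matrices.
Then $P$ attains the optimal objective value, and $P_{iy},P_{kx}\ge1/2$.
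Suppose that $v_i(x)>v_i(y)$, so that in particular $x\ne y$.
Subtract $1/2$ from $P_{iy}$ and $P_{kx}$, and add $1/2$ to $P_{ix}$ and $P_{ky}$.
The matrix remains doubly stochastic.
Since $w_k=0$, its objective value rises by $w_i(v_i(x)-v_i(y))/2>0$.
By the Birkhoff--von Neumann theorem, some matching exceeds the optimal value, a contradiction.
\end{proof}

The next lemma is the only place where we use the fairness of $B$.
Its first case rests on a simple fact, also used by \citet{ShoshanHaSe23}: an EF[1,1] comparison can ignore the newest item of each bundle.

\begin{lemma}
\label{lem:support}
For every $w\in\Delta$, each agent $i$ with $w_i>0$ accepts some $j$ with $w_j>0$.
\end{lemma}

\begin{proof}
Choose $(k,x)\in E(w)$ with $t_i(w)=\lo_i(B_k+x)$.

First, suppose that $w_k>0$.
For every $y\in X$, equations \eqref{eq:hi} and \eqref{eq:lo} give
\[
\hi_i(B_k+y)\ \ge\ v_i(B_k)\ \ge\ \lo_i(B_k+x)\ =\ t_i(w).
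\]
Hence $i$ accepts $k$.

Next, suppose that $w_k=0$.
Let $(i,y)\in E(w)$.
We have $v_i(y)\ge v_i(x)$ by Lemma~\ref{lem:matchings}(b), and $\hi_i(B_i)\ge\lo_i(B_k)$ because $B$ is EF[1,1].
Therefore,
\[
\hi_i(B_i+y)\ \ge\ \hi_i(B_i)+v_i(y)\ \ge\ \lo_i(B_k)+v_i(x)\ \ge\ \lo_i(B_k+x)\ =\ t_i(w).
\]
Hence $i$ accepts $i$.
\end{proof}

Lemma~\ref{lem:support} says nothing about agents of weight zero.
It does, however, provide a cycle among the other agents, and this turns out to be enough.

\begin{lemma}
\label{lem:permutation}
There are $w^*\in\Delta$ and a permutation $\pi$ of $N$ such that every agent $i$ accepts $\pi(i)$ at $w^*$.
\end{lemma}

\begin{proof}
For each nonempty $S\subseteq N$, let $O_S$ be the set of points $w\in\Delta$ for which there is a permutation $\sigma$ of $S$ such that every $i\in S$ accepts $\sigma(i)$ at $w$.
By Lemma~\ref{lem:matchings}(a), $O_S$ is open in $\Delta$.
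Let $d_S(w)$ be the distance from $w$ to $\Delta\setminus O_S$, with $d_S(w)\coloneqq1$ if $O_S=\Delta$.
Define
\[
g_S(w)\coloneqq d_S(w)\prod_{i\in S}w_i
\qquad\text{and}\qquad
f_i(w)\coloneqq\sum_{S\ni i}g_S(w).
\]
These functions are continuous and nonnegative.
Moreover, $g_S(w)>0$ exactly when $w\in O_S$ and all agents in $S$ have positive weight.

Fix $w\in\Delta$.
By Lemma~\ref{lem:support}, each agent of positive weight can point to an agent of positive weight whom she accepts.
Following the pointers, we reach a cycle, possibly of length one.
Its set of agents $S$ satisfies $g_S(w)>0$, so $\max_jf_j(w)>0$.
On the other hand, $f_i(w)=0$ whenever $w_i=0$.
It follows that the closed sets
\[
F_i\coloneqq\{w\in\Delta: f_i(w)\ge f_j(w)\text{ for all }j\in N\}
\]
satisfy the hypothesis of Lemma~\ref{lem:KKM}.
We obtain a point $w^*$ and a number $c>0$ such that $f_i(w^*)=c$ for all $i\in N$.

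For each $S$ with $g_S(w^*)>0$, choose a permutation $\sigma_S$ of $S$ witnessing that $w^*\in O_S$.
Let $Q^S$ be the $n\times n$ matrix with entry $1$ in position $(i,\sigma_S(i))$ for each $i\in S$, and $0$ elsewhere.
The $i$th row and the $i$th column of $Q^S$ both sum to $1$ if $i\in S$, and to $0$ otherwise.
Hence, in the matrix
\[
Q\coloneqq\frac1c\sum_{S:\ g_S(w^*)>0}g_S(w^*)\,Q^S,
\]
the $i$th row and the $i$th column both sum to $f_i(w^*)/c=1$.
By the Birkhoff--von Neumann theorem, some permutation $\pi$ satisfies $Q_{i,\pi(i)}>0$ for all $i$.
Since $Q_{ij}>0$ only if $i$ accepts $j$ at $w^*$, this permutation is as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:extension}]
Take $w^*$ and $\pi$ from Lemma~\ref{lem:permutation}, and let $\mu$ be any $w^*$-optimal matching.
Then $(k,\mu(k))\in E(w^*)$ for every $k$.
For all $i,j\in N$, we have $\hi_i(A_i)\ge t_i(w^*)$ because $i$ accepts $\pi(i)$, and $t_i(w^*)\ge\lo_i(A_j)$ by the definition of the threshold.
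\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The empty allocation is EF[1,1].
By induction and Lemma~\ref{lem:extension}, Algorithm~\ref{alg:general} finds a suitable pair $(\mu,\pi)$ for every block, and $B$ remains EF[1,1].
Each bundle receives exactly one item from each block, so Proposition~\ref{prop:blocks} applies.

For the running time, we store $v_i(B_k)$, $\hi_i(B_k)$, and $\lo_i(B_k)$ for all $i$ and $k$.
By \eqref{eq:hi} and \eqref{eq:lo}, the set $G$ can then be built, and the stored values updated, in time $O(n^2)$.
Finding $\pi$ is a bipartite matching problem and takes time $O(n^3)$.
There are at most $m$ blocks and $n!$ matchings for each.
\end{proof}

We close this section with two limitations.
First, EF[1,1] cannot be replaced by EF1 in Theorem~\ref{thm:main}.
As \citet{ShoshanHaSe23} observed, this already fails for two agents and one category of capacity $1$ containing an item of value $1$ and an item of value $-1$.
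Second, our method does not give their same-category variant of EF[1,1].
That variant coincides with EF1 when each category contains only goods or only chores, and in this case the analogue of Lemma~\ref{lem:extension} is false.

\begin{example}
\label{ex:mixed}
Take $B$ from Example~\ref{ex:chores}, and let $X$ consist of two dummies and a good $g$ of value $10$ to everyone.
If $g$ is added to the empty bundle, EF1 fails for whoever holds $\{a,a'\}$.
If $g$ is added to $\{a,a'\}$, then $\{b,b'\}$ must stay with agent $2$.
She values her own bundle at $-3$, or $0$ after a deletion, and the bundle containing $g$ at $8$, or $-2$ after a deletion.
So EF1 fails again.
The remaining case is symmetric.
\end{example}

\section{Efficient Computation}
\label{sec:computation}

We now identify blocks for which the exhaustive search can be avoided.

\begin{definition}
A set of items is \emph{ordered} if it can be listed as $x_1,x_2,\dots$ so that $v_i(x_1)\ge v_i(x_2)\ge\cdots$ for every agent $i$.
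It is \emph{bivalued} if each agent assigns at most two distinct values to its items; these values may depend on the agent.
\end{definition}

\begin{theorem}
\label{thm:poly}
If every padded category is ordered or bivalued, then a category-balanced EF[1,1] allocation can be computed in time polynomial in $n$ and $m$.
\end{theorem}

For instance, the theorem covers chores that the agents rank identically within each category, since everyone ranks the dummies first.
The agents may disagree arbitrarily across categories.
It also covers categories in which each agent has at most one nonzero value.

Both properties pass from a padded category to its blocks.
They are useful because they let us predict what an agent can get if she picks last within a set $U$ of agents, without knowing the order of the others.

\begin{lemma}
\label{lem:benchmark}
Let $X$ be an ordered or bivalued block.
There are numbers $\gamma_i(U)$ for $i\in U\subseteq N$, each computable in polynomial time, with the following property.
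Given any ordering $i_1,\dots,i_n$ of the agents, with prefixes $U_q\coloneqq\{i_1,\dots,i_q\}$, one can compute in polynomial time a matching $\mu$ such that for every $q\in\{1,\dots,n\}$,
\begin{enumerate}
\item[(a)] $v_{i_q}(\mu(i_q))\ge\gamma_{i_q}(U_q)$;
\item[(b)] $v_i(\mu(k))\le\gamma_i(U_q)$ for all $i\in U_q$ and $k\notin U_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $X$ is ordered, sorting its items by decreasing total value gives a suitable list $x_1,\dots,x_n$.
Set $\gamma_i(U)\coloneqq v_i(x_{|U|})$ and $\mu(i_q)\coloneqq x_q$.
Both conditions are immediate.

Now let $X$ be bivalued.
As in the round-robin procedure of \citet{IgarashiKaSu24}, we let each agent in turn secure a value while leaving open which item provides it.
Let $\alpha_i\ge\beta_i$ be the largest and smallest values of agent $i$ on $X$.
Form a bipartite graph $H$ by joining $i$ to $x$ whenever $v_i(x)=\alpha_i$.
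Let $H_U$ be its subgraph induced by $U\cup X$, and let $\rho(U)$ be the size of a maximum matching in $H_U$.
Define
\[
\gamma_i(U)\coloneqq
\begin{cases}
\alpha_i&\text{if }\rho(U)>\rho(U\setminus\{i\}),\\
\beta_i&\text{otherwise.}
\end{cases}
\]
Insert the agents in the given order, and after each insertion search for an augmenting path from the new agent.
This maintains a maximum matching, and an augmentation changes the set of matched agents only by adding the new one.
The final matching $L$ therefore covers exactly $\rho(U_q)$ agents of $U_q$ for every $q$.
Extend $L$ arbitrarily to a bijection $\mu\colon N\to X$.

For (a), if $\rho(U_q)>\rho(U_q\setminus\{i_q\})$, then $L$ covers $i_q$, who obtains value $\alpha_{i_q}$.
Otherwise, (a) holds for any item.

For (b), write $U=U_q$ and $x=\mu(k)$, and suppose that $v_i(x)>\gamma_i(U)$.
Then $i$ and $x$ are adjacent in $H_U$, and $\rho(U)=\rho(U\setminus\{i\})$.
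So some maximum matching of $H_U$ misses $i$.
The edges of $L$ incident to $U$ form a maximum matching of $H_U$ that misses $x$.
By K\H{o}nig's theorem, $H_U$ has a vertex cover of size $\rho(U)$, and every maximum matching covers all vertices of this cover.
The cover thus contains neither $i$ nor $x$, contradicting their adjacency.
\end{proof}

Algorithm~\ref{alg:poly} uses these numbers to build the ordering from back to front.
An agent who can afford the last free position takes it and keeps her bundle.
If there is no such agent, we perform a top-trading cycle among the agents who remain.

\begin{algorithm}[t]
\caption{For extending an EF[1,1] partial allocation $B$ by an ordered or bivalued block}
\label{alg:poly}
$U\gets N$\;
\While{$U\ne\emptyset$}{
  For each $i\in U$, choose $\tau(i)\in U$ that maximizes $v_i(B_{\tau(i)})$\;
  \eIf{some $i\in U$ satisfies $\hi_i(B_i)+\gamma_i(U)\ge v_i(B_{\tau(i)})$}{
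    Set $S\gets\{i\}$ and $\pi(i)\gets i$\;
  }{
    Let $S$ be the set of agents on a cycle of $\tau$, and set $\pi(i)\gets\tau(i)$ for all $i\in S$\;
  }
  Put the agents of $S$ in positions $|U|-|S|+1,\dots,|U|$ of the ordering\;
  $U\gets U\setminus S$\;
}
Compute the matching $\mu$ of Lemma~\ref{lem:benchmark} for this ordering\;
\Return the bundles $A_i=B_{\pi(i)}+\mu(\pi(i))$\;
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Algorithm~\ref{alg:poly} performs at most $n$ iterations, so it runs in polynomial time.
The map $\pi$ is a permutation because it permutes each removed set $S$.
By Proposition~\ref{prop:blocks}, it suffices to show that the output is EF[1,1] whenever $B$ is.

Fix an agent $i$, and consider $U$ and $\tau$ in the iteration that removes her.
The set $U$ is a prefix of the final ordering.
Let
\[
\theta\coloneqq\max\{v_i(B_{\tau(i)}),\ \hi_i(B_i)+\gamma_i(U)\}.
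\]
If $i$ is removed in the first branch, then she is the last agent of $U$, and Lemma~\ref{lem:benchmark}(a) together with \eqref{eq:hi} gives $\hi_i(A_i)\ge\hi_i(B_i)+\gamma_i(U)=\theta$.
If she is removed in the second branch, then $\hi_i(A_i)\ge v_i(B_{\tau(i)})=\theta$.

It remains to check that $\lo_i(B_k+\mu(k))\le\theta$ for every $k\in N$.
For $k\in U$, we have
\[
\lo_i(B_k+\mu(k))\le v_i(B_k)\le v_i(B_{\tau(i)})\le\theta.
\]
For $k\notin U$, Lemma~\ref{lem:benchmark}(b) and the fact that $B$ is EF[1,1] yield
\[
\lo_i(B_k+\mu(k))\le\lo_i(B_k)+v_i(\mu(k))\le\hi_i(B_i)+\gamma_i(U)\le\theta.\qedhere
\]
\end{proof}

\section{Applications}
\label{sec:applications}

Several results for goods are proved by choosing suitable categories and invoking the theorem of Biswas and Barman.
Theorem~\ref{thm:main} makes the same reductions available for values of arbitrary sign.
We give two examples.

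Suppose first that each item can be placed in certain \emph{slots}, such as the days on which a task can be performed.
A bundle is \emph{schedulable} if its items can be placed in distinct slots.
The schedulable bundles are the independent sets of a \emph{transversal matroid}.
\citet{CooksonSh26} obtained EF1 for goods in this setting, using a reduction from \citet{BercziScYa21} that we repeat below.

\begin{corollary}
\label{cor:transversal}
If $M$ can be partitioned into $n$ schedulable bundles, then there is an EF[1,1] allocation in which every bundle is schedulable.
For chores, this allocation is EF1.
\end{corollary}

\begin{proof}
Fix such a partition and a placement for each of its bundles.
Let two items belong to the same category if they are placed in the same slot.
Each category has at most $n$ items.
The allocation of Theorem~\ref{thm:main} therefore gives each agent at most one item per category, so her items occupy distinct slots.
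\end{proof}

Next, suppose that the allocation should also look fair according to a common additive valuation $u$.
For example, $u$ could record market prices or official workloads.
For goods, EF1 can be achieved in both senses at once \citep{BuLiLi23,BarmanEbLa25}.

\begin{corollary}
\label{cor:market}
For any additive valuations $v_1,\dots,v_n$ and $u$, there is an allocation that is EF[1,1] both for $(v_1,\dots,v_n)$ and for $(u,\dots,u)$.
If all values are nonpositive, it is EF1 for both.
\end{corollary}

\begin{proof}
Add dummies, also of value zero under $u$, until there are $\ell n$ items for some integer $\ell\ge1$.
Sort the items by decreasing $u$, cut the list into $\ell$ consecutive categories of size $n$, and apply Theorem~\ref{thm:main}.
For any agents $i,j$ and any $h<\ell$, the item of $i$ from category $h$ is worth at least as much under $u$ as the item of $j$ from category $h+1$.
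Deleting the last item of $i$ and the first item of $j$ thus establishes EF[1,1] for $u$.
Discarding the dummies preserves both guarantees.
\end{proof}

\section{Conclusion}

We have shown that category constraints are compatible with EF[1,1] for any number of agents with additive valuations, and hence with EF1 for chores.
The allocation can be built block by block, provided that the trades are chosen together with the placement of each block.

Three questions remain.
First, can the allocation be found in polynomial time for arbitrary valuations and $n$?
An efficient algorithm for Lemma~\ref{lem:extension} would suffice.
Second, can the two deleted items always be taken from the same category, as \citet{ShoshanHaSe23} achieved for two agents?
By Example~\ref{ex:mixed}, this would require a different argument.
Third, our bundles may differ considerably in total size.
Balancing the totals as well as the categories is a laminar constraint, and EF1 under laminar constraints is open for general $n$ even for goods \citep{CooksonSh26}.

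\appendix

\section{Cancelable Valuations}
\label{app:cancelable}

Our existence proof makes little use of additivity.
Following \citet{BergerCoFe22}, call a set function $v\colon2^M\to\mathbb{R}$ \emph{cancelable} if $v(S)\ge v(T)$ implies $v(S+x)\ge v(T+x)$ for every item $x\notin S\cup T$.
We do not require monotonicity.
Besides additive valuations, this class contains the valuation of an agent who cares only about her worst chore, and that of an agent whose total cost for chores is capped.
The definitions of EF1, EF[1,1], $\hi_i$, and $\lo_i$ apply without change, and we write $v_i(x)$ for $v_i(\{x\})$.

\begin{theorem}
\label{thm:cancelable}
Every instance with cancelable valuations admits a category-balanced EF[1,1] allocation.
If each valuation is nondecreasing or nonincreasing, this allocation is EF1.
\end{theorem}

\begin{proof}
Extend each valuation to the padded instance by ignoring the dummies.
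The extension is cancelable, and dummies affect neither $\hi_i$ nor $\lo_i$, so Proposition~\ref{prop:blocks} still holds.

In the proof of Lemma~\ref{lem:extension}, additivity enters only through Lemma~\ref{lem:support}.
The inequalities in the first case of that lemma follow directly from the definitions of $\hi_i$ and $\lo_i$.
In the second case, we know that $\hi_i(B_i)\ge\lo_i(B_k)$ and $v_i(y)\ge v_i(x)$.
Choose $S\subseteq B_i$ and $T\subseteq B_k$, each obtained by at most one deletion, such that $v_i(S)\ge v_i(T)$.
Cancelability gives $v_i(S+y)\ge v_i(T+y)$.
Adding the items of $T$ one at a time to both $\{y\}$ and $\{x\}$ gives $v_i(T+y)\ge v_i(T+x)$.
Hence
\[
\hi_i(B_i+y)\ge v_i(S+y)\ge v_i(T+x)\ge\lo_i(B_k+x),
\]
which is the inequality that the second case requires.
Lemma~\ref{lem:extension} therefore holds, and existence follows as in Theorem~\ref{thm:main}.

Finally, an agent with a nondecreasing valuation gains nothing from a deletion in her own bundle, and an agent with a nonincreasing valuation gains nothing from a deletion in another bundle.
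For such agents, EF[1,1] is EF1.
\end{proof}

\end{document}
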